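\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\begin{center}
{\LARGE FRT-duals of Quantum Doubles\\[2mm] and the M\"uger Centre}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The FRT-dual $\U(\A\bowtie\A)$ is determined for every coquasitriangular Hopf algebra $\A$ over any field. It is the quotient of $\A^\op\bowtie\U(\A)$ in which two copies of a Hopf subalgebra $\B\subset\A$ are identified. The comodules of $\B$ form the M\"uger centre of those of $\A$. Hence the isomorphism that Hodges conjectured and Kr\"ahmer proved for $\C_q[G]$, $q$ not a root of unity, holds exactly when the M\"uger centre is trivial.

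The main step shows that the Drinfeld map of $\A$ has kernel $\B^+\A$. This extends Shimizu's criterion for factorizability to Hopf algebras of infinite dimension. For $\C_q[G]$ at a root of unity of any order, the dimension of the FRT-dual of the double is computed.
\end{abstract}

\section{Overview}
Let $\A$ be a Hopf algebra over a field $k$, equipped with a universal r-form $r$. The l-functionals $l^+(a):=r(\cdot,a)$ and $l^-(a):=\bar r(a,\cdot)$ generate a Hopf subalgebra $\U(\A)\subset\A^\circ$, known as the FRT-dual of $\A$. The quantum double $\A\bowtie\A$ inherits a universal r-form, and Hodges [Ho] studied its FRT-dual by means of two maps
$$
\A^\op\bowtie\U(\A)\;\xrightarrow{\ \zeta\ }\;\U(\A\bowtie\A)\;\xrightarrow{\ \iota\ }\;\U(\A)\ot\U(\A).
$$
The first is a surjection of Hopf algebras and the second an injection of algebras. He conjectured that $\zeta$ is bijective when $\A=\C_q[G]$ is a standard quantum group and $q$ is not a root of unity. Kr\"ahmer proved this in [Kr], Theorem~1, using the PBW basis of $U_q(\mathfrak g)$. For the same $\A$ he showed in [Kr], Theorem~2, that $\iota$ is not a bialgebra map for any coproduct on its target.

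Here we determine the kernel of $\zeta$ and the image of $\iota$ with no assumption on $\A$ or $k$. Let $\B$ be the largest subcoalgebra of $\A$ on which $l^+$ and $l^-$ agree, and put $\B^+:=\B\cap\Ker\eps$. Then $\B$ is a Hopf subalgebra. Its comodules are the transparent $\A$-comodules, that is, those whose double braiding with every comodule is the identity. They form the M\"uger centre. Let
$$
I:\A\to\U(\A),\qquad I(a):=l^-(a_1)\,S(l^+(a_2))
$$
be the Drinfeld map. One calls $\A$ factorizable if $I$ is injective. We prove:
\begin{enumerate}
\item The kernel of $\zeta$ is generated by the elements $b\ot1-1\ot l^+(b)$, $b\in\B$, and
$$
\U(\A\bowtie\A)\simeq\A^\op\ot_{\B^\op}\U(\A)
$$
(Theorem~\ref{main}).
\item $\A$ is faithfully flat over $\B$ and $\Ker I=\B^+\A$ (Theorem~\ref{radical}). Bijectivity of $\zeta$, factorizability of $\A$ and triviality of the M\"uger centre are therefore equivalent (Corollary~\ref{criterion}).
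\item For $\C_q[G]$ at any root of unity there is a closed formula for the dimension of $\U(\A\bowtie\A)$ and a parity criterion for the surjectivity of $\iota$ (Theorem~\ref{quantum}). Both theorems of [Kr] hold precisely when $q$ is not a root of unity (Corollary~\ref{sharp}).
\end{enumerate}

For finite-dimensional Hopf algebras the link between doubles and factorizability goes back to [RS], [Ma] and [Sn]. The passage from $\zeta$ to $I$ in the proof of Theorem~\ref{main} is a version of the same computation. Shimizu [Sh] proved that a finite braided tensor category is factorizable if and only if its M\"uger centre is trivial. For generic $q$, the factorizability of $\C_q[G]$ is treated in [BS] and the image of $\iota$ in [VY]. At roots of unity, transparent representations and the associated small quantum groups are studied in [LO] and [Ne]. Our formula for $\dim\A/\B^+\A$ is closely related to the dimension formulas in [Ne].

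The principal new point is the description of $\Ker I$ without finiteness or semisimplicity. Frobenius--Perron dimensions, which are used in [Sh], are then unavailable. We replace them by a projectivity theorem for Hopf modules over finite-dimensional comodule algebras (Proposition~\ref{proj}). Skryabin proved such a theorem for weakly finite Hopf algebras [Sk1] and showed that it fails for general ones [Sk3]. Its analogue for finite tensor categories is in [CSZ]; see [CS] for other tensor categories. Coquasitriangular Hopf algebras need not be weakly finite, but we show that the r-form can take the place of that hypothesis. The argument uses the underlying vector spaces of comodules, so it says nothing about braided tensor categories without a fibre functor.

Section~2 collects the properties of $I$ and $\B$. Section~3 contains the projectivity theorem, and section~4 the main results. Section~5 applies them to $\C_q[G]$. Conventions follow [Kr]. General facts on Hopf algebras and r-forms are taken from [Mo] and [KS].

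\section{Preliminaries on l-functionals and the M\"uger centre}
We write $\Delta(a)=a_1\ot a_2$. Comodules are right comodules unless stated otherwise, with coaction $\rho(x)=x_0\ot x_1$. The algebra $\A^*$ acts on them by $fx:=x_0\langle f,x_1\rangle$. The r-form has a convolution inverse $\bar r$ and satisfies
\begin{gather}
r(ab,c)=r(a,c_1)r(b,c_2),\qquad r(a,bc)=r(a_1,c)r(a_2,b),\label{r1}\\
r(a_1,b_1)\,a_2b_2=b_1a_1\,r(a_2,b_2).\label{r2}
\end{gather}
The antipode $S$ is bijective, $\bar r(a,b)=r(Sa,b)$ and $r(Sa,Sb)=r(a,b)$. The comodules form a braided category with braiding $x\ot y\mapsto y_0\ot x_0\,r(x_1,y_1)$. We abbreviate $\U:=\U(\A)$. Both $l^\pm:\A^\op\to\U$ are Hopf algebra maps, and $\U=l^-(\A)\,l^+(\A)$.

The following facts on doubles are from [Ho], section~2, in the conventions of [Kr], section~2. The Hopf algebra $\A\bowtie\A$ is the coalgebra $\A\ot\A$ with product
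$$
(a\ot b)(c\ot d)=\bar r(b_1,c_1)\,r(b_3,c_3)\,ac_2\ot b_2d
$$
and universal r-form $\bar r_{41}\bar r_{31}r_{24}r_{23}$. Its FRT-dual lies in the subalgebra $\U\ot\U$ of $(\A\ot\A)^*$, and $\iota$ is this inclusion. The double $\A^\op\bowtie\U$ has underlying space $\A\ot\U$. It contains $\A^\op$ and $\U$ as Hopf subalgebras, with $a\ot f=(a\ot1)(1\ot f)$. The Hopf algebra surjection $\zeta$ is given by
\begin{equation}\label{zeta}
\iota\zeta(a\ot f)=l^-(a_1)f_1\ot l^+(a_2)f_2.
\end{equation}
Products such as $ab$ always refer to $\A$, not to $\A^\op$.

Now put
$$
\omega(a,b):=\langle I(a),b\rangle=\bar r(a_1,b_1)\,\bar r(b_2,a_2).
$$
The inverse of the double braiding on $Y\ot X$ is $y\ot x\mapsto y_0\ot x_0\,\omega(y_1,x_1)$. Applying (\ref{r2}) twice gives $\omega(a_1,b_1)a_2b_2=a_1b_1\omega(a_2,b_2)$, and hence
\begin{align}
b_1\,\omega(a,b_2)\,S(b_3)&=S(a_1)a_3\,\omega(a_2,b),\label{w1}\\
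\omega(a,b_1)\,b_2&=S^{-1}(a_3)a_1b_1\,\omega(a_2,b_2).\label{w2}
\end{align}
Let $\K:=I(\A)$, and let $\K^\perp\subset\A$ be its annihilator. The first proposition is standard, compare [Ma] and [BS].

\begin{prop}\label{coideal}
$\K$ is a subalgebra of $\U$ with $\Delta(\K)\subset\U\ot\K$. Moreover, $\Ker I=S(\K^\perp)$.
\end{prop}
\begin{proof}
As $l^\pm$ are Hopf algebra maps on $\A^\op$, we have $I(1)=1$ and
\begin{align*}
I(ab)&=l^-(b_1)\,I(a)\,S(l^+(b_2)),\\
\Delta(I(a))&=l^-(a_1)S(l^+(a_3))\ot I(a_2).
\end{align*}
The second line gives $\Delta(\K)\subset\U\ot\K$. Write $\ad(f)(g):=f_1gS(f_2)$. Pairing (\ref{w1}) with $f\in\U$ shows that $\ad(f)(I(a))=\langle f,S(a_1)a_3\rangle I(a_2)$, so $\K$ is $\ad$-stable. For $g\in\K$ the element
$$
I(a)\,g=l^-(a_1)\;\ad\bigl(S(l^+(a_3))\bigr)(g)\;S(l^+(a_2))
$$
therefore lies in $\K$, by the formula for $I(ab)$. The last claim follows from $\omega(Sa,Sb)=\omega(b,a)$.
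\end{proof}

The subspaces $k1$, $\B\B$ and $S^{\pm1}(\B)$ are subcoalgebras on which $l^+=l^-$. Thus $\B$ is a Hopf subalgebra with $S(\B)=\B$. For a subcoalgebra $C$, the equality $l^+|_C=l^-|_C$ means that $r(a,c)=\bar r(c,a)$ for all $a\in\A$, $c\in C$. Consequently
\begin{equation}\label{B}
C\subset\B\quad\Longleftrightarrow\quad\omega(a,c)=\eps(a)\eps(c)\ \text{ for all }a\in\A,\ c\in C.
\end{equation}
In particular, a comodule $X$ is transparent if and only if $\rho(X)\subset X\ot\B$.

For a comodule $X$ let $X^\K$ be the space of all $x\in X$ with $gx=\eps(g)x$ for all $g\in\K$. If $X$ is finite-dimensional and $Y$ is any comodule, we identify $\Hom(X,Y)$ with $X^*\ot Y$ and give it the coaction defined by
\begin{equation}\label{hom}
\phi_0(x)\ot\phi_1=\phi(x_0)_0\ot S^{-1}(x_1)\,\phi(x_0)_1.
\end{equation}

\begin{prop}\label{invariants}
\begin{enumerate}
\item For every comodule $X$, the space $X^\K$ is a subcomodule and equals $\rho^{-1}(X\ot\B)$.
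\item If $\dim X<\infty$, then $\Hom(X,Y)^\K=\Hom_\K(X,Y)$.
\end{enumerate}
\end{prop}
\begin{proof}
For $x\in X^\K$, equation (\ref{w2}) gives
$$
I(a)x_0\ot x_1=\bigl(1\ot S^{-1}(a_3)a_1\bigr)\,\rho(I(a_2)x)=\eps(a)\rho(x).
$$
So $X^\K$ is a subcomodule. Its coefficient coalgebra satisfies the condition in (\ref{B}), whence $X^\K\subset\rho^{-1}(X\ot\B)$. The reverse inclusion also follows from (\ref{B}).

An element $g\in\K$ acts on $\Hom(X,Y)$ by $(g\cdot\phi)(x)=g_2\,\phi(S^{-1}(g_1)x)$. Therefore $g\,\phi(x)=(g_2\cdot\phi)(g_1x)$. Since $\Delta(g)\in\U\ot\K$, the first formula shows that $\K$-linear maps are invariant, and the second gives the converse.
\end{proof}

\section{Hopf modules over finite-dimensional algebras}
Let $H$ be a Hopf algebra and $R$ a left $H$-module algebra. A right $R$-module $M$ is called equivariant if it is also a left $H$-module with $h(mx)=(h_1m)(h_2x)$. The next proposition and the method of its proof are due to Skryabin and Van Oystaeyen, see [Sk1], section~7, and [SV]. We include a proof of the case that we need.

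\begin{prop}\label{skry}
Let $R$ be a finite-dimensional $H$-module algebra and $N$ its largest nilpotent $H$-stable ideal. For every finite-dimensional equivariant module $M$, the $R/N$-module $M/MN$ is projective.
\end{prop}
\begin{proof}
We first show that for $M\neq0$ there are a proper stable ideal $J$ and an integer $t\ge1$ such that $(M/MJ)^t$ is a nonzero free $R/J$-module.

Choose a maximal ideal $\mathfrak p$ for which $\dim(M/M\mathfrak p)/\dim(R/\mathfrak p)$ is largest, and write this positive ratio as $n/t$. Replace $M$ by $M^t$. Then $M/M\mathfrak q$ can be generated by $n$ elements for every maximal ideal $\mathfrak q$. By Nakayama's lemma $M$ has $n$ generators $e_i$, and they induce a basis of $M/M\mathfrak p$ over $R/\mathfrak p$. Let $J$ be the ideal generated by the coefficients $x_i$ of all relations $\sum_ie_ix_i=0$. Then $J\subset\mathfrak p$, and the $e_i$ induce a basis of $M/MJ$ over $R/J$.

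To see that $J$ is stable, take a finite-dimensional subcoalgebra $C\subset H$. Under convolution, $\Hom(C,M)$ is a right module over $\Hom(C,R)$. For $m$ in $M$ or $R$ put $\hat m(c):=cm$. Given $\phi\in\Hom(C,M)$, choose linear maps $\xi_i:C\to R$ with $S(c_1)\phi(c_2)=\sum_ie_i\xi_i(c)$. Then
$$
\phi(c)=\sum_i(c_1e_i)\bigl(c_2\,\xi_i(c_3)\bigr),
$$
so the $\hat e_i$ generate $\Hom(C,M)$. Their images thus generate $\Hom(C,M/MJ)$ over $\Hom(C,R/J)$, and they form a basis by a count of dimensions. A relation $\sum_ie_ix_i=0$ implies $\sum_i\hat e_i\hat x_i=0$, and hence $Cx_i\subset J$. As $C$ was arbitrary, $J$ is stable.

For the proposition we may assume $N=0$, and we use induction on $\dim R$. If the only stable ideals are $0$ and $R$, then $J=0$ above and $M$ is projective. Otherwise let $L\ne R$ be a minimal nonzero stable ideal. It satisfies $L^2=L$. Apply the first part to the module $L$. Since $LJ\neq L$, minimality gives $LJ=0$. So $L^t$ is a nonzero free $R/J$-module with $L^t\cdot L=L^t$, which forces $L+J=R$. Also $(L\cap J)^2=0$, so $L\cap J=0$. Hence $R\simeq R/J\times R/L$ and $M\simeq M/MJ\oplus M/ML$. Neither factor has a nonzero nilpotent stable ideal, and the induction hypothesis applies to both.
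\end{proof}

We return to the coquasitriangular Hopf algebra $\A$. A Hopf module over an $\A$-comodule algebra $R$ is a left or right $R$-module in the category of $\A$-comodules. An ideal of $R$ is costable if it is a subcomodule.

\begin{prop}\label{proj}
Let $R$ be a finite-dimensional $\A$-comodule algebra without nonzero nilpotent costable ideals. Then every finite-dimensional left or right Hopf module $M$ is a projective $R$-module.
\end{prop}
\begin{proof}
Passing to $R^\op$ and to $\A^\op$ with the r-form $r_{21}$ exchanges the two sides, so let $M$ be a right module. We construct an algebra $T$ that is a smash product in two ways and apply Proposition~\ref{skry} to both.

{\it The first smash product.} By (\ref{r1}), the formula $a\triangleright x:=x_0\,r(a,x_1)$ makes $R$ an $\A^{\mathrm{cop}}$-module algebra and $M$ an equivariant module. Let $T:=R\ot\A$ with the product
$$
(x\ot a)(y\ot b):=x\,(a_2\triangleright y)\ot a_1b.
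$$
The same formula with $x\in M$ makes $\widetilde M:=M\ot\A$ a right $T$-module, isomorphic to $M\ot_RT$. It has the commuting left $\A$-action $a(m\ot b):=(a_2\triangleright m)\ot a_1b$. Give $T$ and $\widetilde M$ the tensor product coactions. All these products are composed of braidings and colinear multiplications, so they are colinear. We regard $R$ and $\A$ as comodule subalgebras of $T$.

Let $N$ be the largest nilpotent $\triangleright$-stable ideal of $R$. Since $\A N\subset N\A$, the space $NT=N\A$ is a nilpotent two-sided ideal of $T$. Let $P\to M$ be a projective cover of $R$-modules, with kernel $\Omega$. The induced map $P/PN\to M/MN$ is a projective cover over $R/N$. Its target is projective by Proposition~\ref{skry}, so it is bijective. Therefore
\begin{equation}\label{omega}
\Omega\subset PN.
\end{equation}

{\it The second smash product.} Let $R'\subset T$ and $M'\subset\widetilde M$ be the spaces of coinvariants. By the fundamental theorem on Hopf modules, the multiplication maps
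$$
R'\ot\A\to T,\qquad M'\ot\A\to\widetilde M
$$
are bijective. Moreover, $R'\simeq T/T\A^+\simeq R$ and $M'\simeq M$ as vector spaces, so both are finite-dimensional. It also follows that $\widetilde M\simeq M'\ot_{R'}T$ as right $T$-modules. The action $a\cdot z:=a_1zS(a_2)$ preserves coinvariants. It makes $R'$ an $\A$-module algebra and $M'$ an equivariant module, and $az=(a_1\cdot z)a_2$ holds in $T$.

Let $N'$ be the largest nilpotent stable ideal of $R'$. As before, $N'T=N'\A$ is a nilpotent two-sided ideal of $T$. This time it is costable, because $N'$ consists of coinvariants. So $R\cap N'T$ is a nilpotent costable ideal of $R$, and hence zero. Thus $R$ embeds in $\overline T:=T/N'T$. By Proposition~\ref{skry},
$$
M\ot_R\overline T\simeq(M'/M'N')\ot_{R'/N'}\overline T
$$
is a projective $\overline T$-module.

{\it Comparison.} The surjection $P\ot_R\overline T\to M\ot_R\overline T$ now splits. Its kernel $Z$ is generated by the image of $\Omega$. Let $\mathfrak n$ be the image of $NT$ in $\overline T$. By (\ref{omega}) we have $Z\subset(P\ot_R\overline T)\,\mathfrak n$. Projecting onto the summand $Z$ gives $Z=Z\mathfrak n$, so $Z=0$ because $\mathfrak n$ is nilpotent. Finally, $P\to P\ot_R\overline T$ is injective, since $P$ is flat and $R\subset\overline T$. Hence $\Omega=0$.
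\end{proof}

This result does not follow from the weakly finite case, as the following example shows. By [Bi], the representations of $SL(2,\C)$ admit, for each $n\ge2$, a fibre functor under which the vector representation has dimension $n$. Restrict representations of $(SL(2)\times SL(2))\rtimes\mathbb Z/2$ to $SL(2)\times SL(2)$, and use $n=2$ and $n=3$ on the two factors. Tannaka reconstruction yields a coquasitriangular Hopf algebra. It has a comodule algebra $M_2(\C)\times M_3(\C)$ without nontrivial costable ideals, and a Hopf module $\C^2\oplus\C^3$ of which no multiple is free. This cannot happen over a weakly finite Hopf algebra ([Sk1], section~3).

\section{The kernel of $\zeta$}
We treat $\K$ like the group algebra of a normal subgroup. The next statement plays the part of Clifford's theorem.

\begin{prop}\label{clifford}
Let $X$ be a simple $\A$-comodule and $R$ the image of $\K$ in $\End(X)$. Then the left $R$-module $R$ is a direct summand of $X^{\dim X}$. In particular, $R$ equals its double centralizer in $\End(X)$.
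\end{prop}
\begin{proof}
Define $u\in\End(X)\ot\A$ by $\rho(x)=u\,(x\ot1)$. It is invertible with inverse $(\mathrm{id}\ot S)(u)$, and $f\in\A^*$ acts on $X$ as $\pi(f):=(\mathrm{id}\ot f)(u)$. The coaction $\delta(t):=u(t\ot1)u^{-1}$ makes $\End(X)$ a comodule algebra with $\rho(tx)=\delta(t)\rho(x)$. Applying (\ref{w1}) to the matrix entries of $u$ gives
$$
\delta\bigl(\pi(I(a))\bigr)=\pi(I(a_2))\ot S(a_1)a_3.
$$
So $R$ is a comodule subalgebra. If $J\subset R$ is a nilpotent costable ideal, then $JX$ is a proper subcomodule of $X$. Thus $JX=0$ and $J=0$.

By Proposition~\ref{proj}, the left Hopf module $\End(X)/R$ is projective. Hence $R$ is a direct summand of the left $R$-module $\End(X)\simeq X^{\dim X}$. So $X$ is a generator for left $R$-modules, and generators have the double centralizer property.
\end{proof}

\begin{prop}\label{flat}
$\A$ is a projective generator, both as a left and as a right $\B$-module.
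\end{prop}
\begin{proof}
We show that every right Hopf module $M$ over the $\A$-comodule algebra $\B$ is projective. The algebra $\K$ acts on $\B$ through the counit and $\Delta(\K)\subset\U\ot\K$. Therefore
$$
g(mb)=(g_1m)(g_2b)=(gm)b,\qquad g\in\K,\ m\in M,\ b\in\B.
$$

Suppose first that $M=X\B$ for a simple subcomodule $X$, and let $R$ be as in Proposition~\ref{clifford}. The displayed formula shows that $\K$ acts on $M$ through $R$ and that $M$ is an $R$-$\B$-bimodule. Hence the right $\B$-module $M\simeq\Hom_R(R,M)$ is a direct summand of $\Hom_\K(X,M)^{\dim X}$. With the coaction (\ref{hom}) and the action $(\phi b)(x):=\phi(x)b$, the space $\Hom(X,M)$ is again a right Hopf module over $\B$. By Proposition~\ref{invariants}, its $\B$-submodule $\Hom_\K(X,M)$ is a subcomodule with coefficients in $\B$. It is therefore free over $\B$, by the fundamental theorem on Hopf modules for the Hopf algebra $\B$. So $M$ is projective.

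Every nonzero Hopf module contains a simple subcomodule $X$, and hence the Hopf submodule $X\B$. An arbitrary $M$ is thus the union of a continuous well-ordered chain of submodules with projective successive quotients, so it is projective.

Taking $M=\A$ and $M=\A/\B$, we see that $\A$ is a projective right $\B$-module with direct summand $\B$. The antipode transfers this to the left side.
\end{proof}

\begin{thm}\label{radical}
Every coquasitriangular Hopf algebra $\A$ is left and right faithfully flat over $\B$, and
$$
\K^\perp=\A\B^+,\qquad\Ker I=\B^+\A.
$$
\end{thm}
\begin{proof}
Faithful flatness follows from Proposition~\ref{flat}. By Proposition~\ref{coideal} it remains to prove the first equality. Let $D$ be the quotient coalgebra $\A/\A\B^+$. For $g\in\K$ and $b\in\B$ we have $\langle g,ab\rangle=\langle g_1,a\rangle\langle g_2,b\rangle=\langle g,a\rangle\eps(b)$. So $\K$ is a subalgebra of $D^*$, and we must show that it separates the points of $D$. In the rest of the proof, $V,W,X,Y$ denote finite-dimensional spaces.

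We use the following known result ([Sk2], Proposition~2.1 (i) and (iii), where it is credited to Doi). If a Hopf algebra $\A$ with bijective antipode is left and right projective over a right coideal subalgebra $\B$, then it is a cogenerator for left and for right comodules over $\A/\A\B^+$. By Proposition~\ref{flat}, every finite-dimensional left or right $D$-comodule thus embeds in a finite-dimensional $\A$-comodule on the same side. Taking linear duals, it is also a quotient of one.

{\it Step 1. Every $\K$-linear map between $D$-comodules $V$ and $W$ is $D$-colinear.}
First let $\phi:X\to Y$ be a $\K$-linear map between $\A$-comodules. Equation (\ref{hom}) is equivalent to
$$
\rho(\phi(x))=\phi_0(x_0)\ot x_1\phi_1,
$$
and $\phi_0\ot\phi_1\in\Hom(X,Y)\ot\B$ by Proposition~\ref{invariants}. Modulo $Y\ot\A\B^+$ the right hand side is $\phi(x_0)\ot x_1$. So $\phi$ is $D$-colinear. For a $\K$-linear map $\phi:V\to W$, choose a $D$-colinear surjection $X\to V$ and a $D$-colinear injection $W\to Y$ with $\A$-comodules $X,Y$. The composite $X\to Y$ is $D$-colinear by the first case, and hence so is $\phi$.

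{\it Step 2. Every simple $D$-comodule $V$ is a simple $\K$-module.}
Since $V$ embeds in an $\A$-comodule, it is a subquotient of a simple $\A$-comodule $X$. By Step~1, the action of $D^*$ on $X$ commutes with $\End_\K(X)$. By Proposition~\ref{clifford}, $D^*$ and $\K$ then have the same image in $\End(X)$. So they have the same image in $\End(V)$.

{\it Step 3. Every $\K$-submodule $W$ of a $D$-comodule $V$ is a subcomodule.}
Assume $W\neq0$ and let $W'\subset W$ be a simple $\K$-submodule. By Step~2, a composition series of the comodule $V$ is also one of the $\K$-module $V$. So $W'$ is the image of a $\K$-linear map from a simple $D$-comodule to $V$. By Step~1 it is a subcomodule. Now apply induction on $\dim V$ to $W/W'\subset V/W'$.

Finally, let $C\subset D$ be a finite-dimensional subcoalgebra. Left multiplication makes $C^*$ a $C^*$-module, and hence a $D$-comodule. The image of $\K$ in $C^*$ is a $\K$-submodule containing $1$. By Step~3 it is a left ideal, so it is all of $C^*$. Thus $\K$ separates the points of $C$, and $D$ is the union of such $C$.
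\end{proof}

We can now describe the FRT-dual of the double.

\begin{thm}\label{main}
Let $\A$ be any coquasitriangular Hopf algebra over a field. The kernel of $\zeta$ is the ideal of $\A^\op\bowtie\U$ generated by
$$
b\ot1-1\ot l^+(b),\qquad b\in\B.
$$
It is spanned by the elements $ba\ot f-a\ot l^+(b)f$ with $a\in\A$, $b\in\B$, $f\in\U$. Thus $\zeta$ induces an isomorphism of Hopf algebras
$$
\A^\op\ot_{\B^\op}\U\;\simeq\;\U(\A\bowtie\A),
$$
where the left hand side carries the quotient structure of $\A^\op\bowtie\U$. As a vector space it is isomorphic to $(\A/\B^+\A)\ot\U$. The image of $\iota$ is $(\K\ot1)\,\Delta(\U)$.
\end{thm}
\begin{proof}
Let $J$ be the ideal and $V$ the span in the statement. We have $V\subset J$, since
$$
ba\ot f-a\ot l^+(b)f=(a\ot1)\bigl(b\ot1-1\ot l^+(b)\bigr)(1\ot f).
$$
For $b\in\B$, formula (\ref{zeta}) gives $\iota\zeta(b\ot1)=\Delta(l^+(b))=\iota\zeta(1\ot l^+(b))$. So $J\subset\Ker\zeta$.

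For the remaining inclusion, define linear automorphisms $\gamma$ of $\U\ot\U$ and $\tau$ of $\A\ot\U$ by
\begin{align*}
\gamma(f\ot g)&:=fS(g_1)\ot g_2,&\gamma^{-1}(f\ot g)&=fg_1\ot g_2,\\
\tau(a\ot f)&:=a_1\ot l^+(a_2)f,&\tau^{-1}(a\ot f)&=a_1\ot S(l^+(a_2))f.
\end{align*}
By (\ref{zeta}),
$$
\gamma\iota\zeta(a\ot f)=l^-(a_1)f_1S(f_2)S(l^+(a_2))\ot l^+(a_3)f_3=I(a_1)\ot l^+(a_2)f.
$$
In other words, $\gamma\iota\zeta=(I\ot\mathrm{id})\,\tau$. Hence $\im\iota=\gamma^{-1}(\K\ot\U)=(\K\ot1)\Delta(\U)$. By Theorem~\ref{radical},
$$
\Ker\zeta=\tau^{-1}(\B^+\A\ot\U),
$$
which gives the description as a vector space. For $b\in\B$ we compute modulo $V$:
\begin{align*}
\tau^{-1}(ba\ot f)&=b_1a_1\ot S(l^+(b_2))\,S(l^+(a_2))\,f\\
&\equiv a_1\ot l^+(b_1)\,S(l^+(b_2))\,S(l^+(a_2))\,f\\
&=\eps(b)\,\tau^{-1}(a\ot f).
\end{align*}
So $\Ker\zeta\subset V$, and $V=J=\Ker\zeta$.
\end{proof}

\begin{cor}\label{criterion}
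The following conditions are equivalent:
\begin{enumerate}
\item $\zeta:\A^\op\bowtie\U(\A)\to\U(\A\bowtie\A)$ is an isomorphism.
\item $\A$ is factorizable.
\item $\B=k$, that is, every transparent comodule is a sum of copies of the trivial comodule.
\item $\U(\A\bowtie\A)$ separates the points of $\A\bowtie\A$.
\end{enumerate}
\end{cor}
\begin{proof}
By the two theorems, each of the first three conditions says that $\B^+=0$. The image of $\iota$ is spanned by the functionals $gf_1\ot f_2$ with $g\in\K$, $f\in\U$. Their value on $a\ot b$ is $\langle g\ot f,a_1\ot a_2b\rangle$, and $a\ot b\mapsto a_1\ot a_2b$ is bijective. Since $\K\subset\U$, the fourth condition is equivalent to $\K^\perp=0$, and thus to $\B^+=0$.
\end{proof}

For $\C_q[G]$ with $q$ not a root of unity, the fourth condition is one of the main results of [Ho].

\begin{cor}\label{finite}
The map $\iota$ is surjective if and only if $\K=\U$. If $\dim\U<\infty$, this is equivalent to $l^+(\B^+)=0$. Whenever $\dim\U<\infty$, the algebra $\U\ot\U$ has a Hopf algebra structure for which $\iota$ is a Hopf algebra map.
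\end{cor}
\begin{proof}
The first claim follows from $\gamma(\im\iota)=\K\ot\U$. Let $\dim\U<\infty$. Then $\K=\U$ means $\K^\perp=\U^\perp$. As $\U^\perp$ is a Hopf ideal, Theorem~\ref{radical} turns this into $\B^+\subset\U^\perp$. That inclusion holds if and only if $r$ vanishes on $\A\ot\B^+$ and on $\B^+\ot\A$. These two conditions say $l^+(\B^+)=0$ and $l^-(\B^+)=0$, and they coincide.

The form $r$ descends to the finite-dimensional Hopf algebra $\A_0:=\A/\U^\perp$, whose dual is $\U$. Dualizing the surjection $\A\bowtie\A\to\A_0\bowtie\A_0$ exhibits $\U\ot\U$ as a Hopf subalgebra of $(\A\bowtie\A)^\circ$, and $\iota$ is an inclusion of Hopf subalgebras.
\end{proof}

\section{Application to quantum groups at arbitrary $q$}
Let $G\ne1$ be a connected complex semi-simple group with character lattice $\mathbf L$ and positive roots $\mathbf R^+$. Let $\langle\cdot,\cdot\rangle$ be the scalar product on $\mathbf L$ given by the symmetrized Cartan matrix. Fix any $h\in\C$, and put $q:=e^h$ and $q^x:=e^{hx}$ for $x\in\mathbb Q$.

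Let $\dot U_q$ be Lusztig's modified quantum enveloping algebra of $G$, with divided powers and idempotents $1_\lambda$, $\lambda\in\mathbf L$, specialized at $q$. We take $\A=\C_q[G]$ to be the Hopf algebra of matrix coefficients of the finite-dimensional unital $\dot U_q$-modules. If $q$ is not a root of unity, this is the Hopf algebra of [Ho] and [Kr]. It is then cosemisimple, and $\U=U_q(\mathfrak g)$ by [Kr], Proposition~2.

For $\bn=(n_\beta)\in\mathbb N_0^{\mathbf R^+}$ let $E^{(\bn)}$ and $F^{(\bn)}$ be the ordered products of divided powers of root vectors, for a fixed reduced expression of the longest Weyl group element. We need two standard facts ([Lu], chapters 23, 25, 31, 32 and 41; [Ja], chapter~8).
\begin{enumerate}
\item[(a)] The elements $F^{(\bm)}1_\lambda E^{(\bn)}$ form a basis of $\dot U_q$, and so do the elements $E^{(\bm)}1_\lambda F^{(\bn)}$. The natural map $\dot U_q\to\A^*$ is injective.
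\item[(b)] The r-form is
$$
r=\kappa\sum_\bn c_\bn\,E^{(\bn)}\ot F^{(\bn)}.
$$
Here $\kappa$ acts on a tensor product of vectors of weights $\lambda,\mu$ as $q^{\langle\lambda,\mu\rangle}$. Up to a sign and a power of $q$, the coefficient $c_\bn$ equals $\prod_{\beta}\prod_{j=1}^{n_\beta}(q^{j\langle\beta,\beta\rangle}-1)$.
\end{enumerate}
If $q$ is a root of unity, let $\ell_\beta$ be the order of $q^{\langle\beta,\beta\rangle}$ and put
$$
d:=\prod_{\beta\in\mathbf R^+}\ell_\beta,\qquad
\Gamma:=\mathbf L\,/\,\{\lambda\in\mathbf L\mid q^{\langle\lambda,\mu\rangle}=1\text{ for all }\mu\in\mathbf L\}.
$$
Then $\Gamma$ is a finite abelian group, and $\kappa$ is a nondegenerate bicharacter on it.

\begin{thm}\label{quantum}
Let $\A=\C_q[G]$.
\begin{enumerate}
\item If $q$ is not a root of unity, then $\B=\C$. Hence $\zeta$ is an isomorphism for $\A$, and also for every coquasitriangular Hopf algebra whose comodule category is braided equivalent to that of $\A$.
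\item If $q$ is a root of unity of any order, then
$$
\dim\U=|\Gamma|\,d^2,\qquad\dim\A/\B^+\A=|2\Gamma|\,d^2,
$$
and therefore
$$
\dim\U(\A\bowtie\A)=|\Gamma|\,|2\Gamma|\,d^4.
$$
The map $\zeta$ is not injective, and $\iota$ is surjective if and only if $|\Gamma|$ is odd.
\end{enumerate}
\end{thm}
\begin{proof}
Let $q$ not be a root of unity, and consider a simple transparent comodule with a highest weight vector $v$ of weight $\lambda$. By (b), the double braiding multiplies $v\ot v$ by $q^{2\langle\lambda,\lambda\rangle}$. This forces $\lambda=0$. As $\A$ is cosemisimple, $\B=\C$. The third condition of Corollary~\ref{criterion} depends only on the braided category, so the first part follows.

Now let $q$ be a root of unity. Then $c_\bn\ne0$ if and only if $n_\beta<\ell_\beta$ for all $\beta$. From here on, $\bm$ and $\bn$ range over these $d$ multi-indices. Let $\F$ be the algebra of functions on $\Gamma$, embedded in $\A^*$ by $\phi\mapsto\sum_\lambda\phi(\lambda)1_\lambda$. Multiplying by the idempotents $1_\lambda$ and using (a), we see that both sums
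\begin{equation}\label{direct}
\sum_{\bm,\bn}F^{(\bm)}\F E^{(\bn)},\qquad\sum_{\bm,\bn}E^{(\bm)}\F F^{(\bn)}
\end{equation}
are direct and that every summand has dimension $|\Gamma|$. The tensor $\kappa\in\F\ot\F$ has full rank $|\Gamma|$. So (b) gives
$$
l^+(\A)=\bigoplus_\bn\F E^{(\bn)},\qquad l^-(\A)=\bigoplus_\bm\F F^{(\bm)}=\bigoplus_\bm F^{(\bm)}\F.
$$
Thus $\U=l^-(\A)\,l^+(\A)$ is the first space in (\ref{direct}), of dimension $|\Gamma|d^2$.

Replacing $r$ by the r-form $\bar r_{21}$ exchanges $l^+$ and $l^-$. It leaves $\B$ unchanged and replaces $\omega$ by $r_{21}r$. By Theorem~\ref{radical}, $\dim\A/\B^+\A$ is therefore the rank of the tensor
$$
r_{21}r=\sum_{\bm,\bn}c_\bm c_\bn\,(F^{(\bm)}\ot E^{(\bm)})\,\kappa_\bm\,(E^{(\bn)}\ot F^{(\bn)}).
$$
Here $\kappa_\bm\in\F\ot\F$ is the function
$$
\kappa_\bm(\lambda,\mu)=q^{\langle\lambda-\nu,\mu+\nu\rangle+\langle\lambda,\mu\rangle},
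$$
where $\nu$ is the weight of $E^{(\bm)}$. As a $\Gamma\times\Gamma$ matrix, it arises from $(q^{2\langle\lambda,\mu\rangle})$ by rescaling rows and columns. The rows of the latter matrix are characters of $\Gamma$, and exactly $|2\Gamma|$ of them are distinct. So $\kappa_\bm$ has rank $|2\Gamma|$. Because both sums in (\ref{direct}) are direct, the ranks of the $d^2$ terms add up to $|2\Gamma|d^2$.

The dimension of $\U(\A\bowtie\A)$ now follows from Theorem~\ref{main}. It is finite while $\dim\A=\infty$, so $\zeta$ is not injective. It equals $\dim(\U\ot\U)$ if and only if $2\Gamma=\Gamma$, that is, if and only if $|\Gamma|$ is odd.
\end{proof}

The first part recovers [Kr], Theorem~1. It also covers all 2-cocycle twists of $\C_q[G]$, among them the multiparameter deformations, and the quantum groups of bilinear forms that are monoidally equivalent to $\C_q[SL(2)]$ by [Bi].

To illustrate the second part, take $G=SL(2)$ and $h=\pi i/p$ with an integer $p\ge2$. Then $d=p$ and $\Gamma=\mathbb Z/4p$. So $\U(\A\bowtie\A)$ has dimension $8p^6$, half that of $\U\ot\U$.

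Combining Theorem~\ref{quantum} and Corollary~\ref{finite} with [Kr], Theorem~2, gives the exact range of both theorems of [Kr].

\begin{cor}\label{sharp}
For $\A=\C_q[G]$ the following are equivalent:
\begin{enumerate}
\item $q$ is not a root of unity.
\item $\zeta$ is an isomorphism.
\item The algebra $\U\ot\U$ has no bialgebra structure for which $\iota$ is a bialgebra map.
\end{enumerate}
\end{cor}

\begin{thebibliography}{CSZ}
\bibitem[BS]{BS} P. Baumann, F. Schmitt, Classification of bicovariant differential calculi on quantum groups (a representation-theoretic approach), Comm. Math. Phys. 194 (1998), 71--86.
\bibitem[Bi]{Bi} J. Bichon, The representation category of the quantum group of a non-degenerate bilinear form, Comm. Algebra 31 (2003), 4831--4851.
\bibitem[CS]{CS} K. Coulembier, A. Sherman, Absolutely flat algebras in tensor categories, arXiv:2608.13137.
\bibitem[CSZ]{CSZ} K. Coulembier, M. Stroi\'nski, T. Zorman, Simple algebras and exact module categories, preprint, 2025.
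\bibitem[Ho]{Ho} T. J. Hodges, Double quantum groups and Iwasawa decomposition, J. Algebra 192 (1997), 303--325, arXiv:q-alg/9601024.
\bibitem[Ja]{Ja} J. C. Jantzen, Lectures on Quantum Groups, American Mathematical Society, 1996.
\bibitem[KS]{KS} A. Klimyk, K. Schm\"udgen, Quantum Groups and Their Representations, Springer, 1997.
\bibitem[Kr]{Kr} U. Kr\"ahmer, FRT-duals as quantum enveloping algebras, arXiv:math/0210203.
\bibitem[LO]{LO} S. Lentner, T. Ohrmann, Factorizable $R$-matrices for small quantum groups, SIGMA 13 (2017), 076.
\bibitem[Lu]{Lu} G. Lusztig, Introduction to Quantum Groups, Birkh\"auser, 1993.
\bibitem[Ma]{Ma} S. Majid, Foundations of Quantum Group Theory, Cambridge University Press, 1995.
\bibitem[Mo]{Mo} S. Montgomery, Hopf Algebras and Their Actions on Rings, American Mathematical Society, 1993.
\bibitem[Ne]{Ne} C. Negron, Quantum Frobenius and modularity for quantum groups at arbitrary roots of 1, arXiv:2311.13797.
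\bibitem[RS]{RS} N. Yu. Reshetikhin, M. A. Semenov-Tian-Shansky, Quantum $R$-matrices and factorization problems, J. Geom. Phys. 5 (1988), 533--550.
\bibitem[Sn]{Sn} H.-J. Schneider, Some properties of factorizable Hopf algebras, Proc. Amer. Math. Soc. 129 (2001), 1891--1898.
\bibitem[Sh]{Sh} K. Shimizu, Non-degeneracy conditions for braided finite tensor categories, Adv. Math. 355 (2019), 106778, arXiv:1602.06534.
\bibitem[Sk1]{Sk1} S. Skryabin, Projectivity and freeness over comodule algebras, Trans. Amer. Math. Soc. 359 (2007), 2597--2623, arXiv:math/0610657.
\bibitem[Sk2]{Sk2} S. Skryabin, On Takeuchi's correspondence, arXiv:2501.06045.
\bibitem[Sk3]{Sk3} S. Skryabin, Failure of flatness over finite-dimensional Hopf subalgebras, arXiv:2506.16292.
\bibitem[SV]{SV} S. Skryabin, F. Van Oystaeyen, The Goldie theorem for $H$-module algebras, J. Algebra 305 (2006), 292--320.
\bibitem[VY]{VY} C. Voigt, R. Yuncken, Complex Semisimple Quantum Groups and Representation Theory, Lecture Notes in Mathematics 2264, Springer, 2020.
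\end{thebibliography}

\end{document}
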